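# The asymptotic cone of the special Lagrangian equation by continuity of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson computed the asymptotic cone of $\{A:\operatorname{tr}\arctan A\ge\theta\}$ for every phase $\theta$. This determines the boundary pseudoconvexity for the special Lagrangian potential equation. We give a half-page proof of their theorem and of its extension to Gårding polynomials. The set in question is the $k$-th branch of a real-rooted polynomial, and under rescaling this polynomial converges to the characteristic polynomial or to its derivative. The theorem then follows from the continuity of roots.

## 1. Introduction

### The theorem

We work from the start in the most general setting of [HL3]. Let $g$ be a real homogeneous polynomial of degree $m\ge1$ on the space of real symmetric $n\times n$ matrices, normalized by $g(I)=1$. Assume that $g$ is hyperbolic with respect to $I$. This means that for every $A$,
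$$
p_A(x):=g(xI-A)=\prod_{j=1}^m\bigl(x-\lambda_j(A)\bigr)
$$
has real roots $\lambda_1(A)\le\dots\le\lambda_m(A)$, called the Gårding eigenvalues of $A$. In the basic case $g=\det$, we have $m=n$ and these are the ordinary eigenvalues. By homogeneity,
$$
\lambda_j\bigl(t(A-xI)\bigr)=t\bigl(\lambda_j(A)-x\bigr)\qquad(t>0,\ x\in\mathbb R).
$$

Let $\mu_1(A)\le\dots\le\mu_{m-1}(A)$ be the roots of $p_A'$, which are real by Rolle's theorem. Let $\sigma_j(A)$ be the $j$-th elementary symmetric function of the $\lambda_i(A)$, with $\sigma_0=1$. Since $\sigma_{m-1}(xI-A)=p_A'(x)$, the $\mu_j$ are the Gårding eigenvalues for the polynomial $\sigma_{m-1}$. The $k$-th *branches* of $g$ and of $\sigma_{m-1}$ are, by definition,
$$
\Lambda_k=\{A:\lambda_k(A)\ge0\},\qquad \Lambda_k^{\sigma_{m-1}}=\{A:\mu_k(A)\ge0\}.
$$

For $|\theta|<m\pi/2$, put
$$
f(A)=\sum_{j=1}^m\arctan\lambda_j(A),\qquad F_\theta=\{A:f(A)\ge\theta\}.
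$$
The *asymptotic interior* of $F_\theta$ is
$$
\overrightarrow{\operatorname{Int}}\,F_\theta=\{A:\ \text{for some }\varepsilon>0,\ \ t(A-\varepsilon I)\in F_\theta\text{ for all large }t\}.
$$
Its closure $\overrightarrow F_\theta$ is the *asymptotic subequation* [HL3, Definition 3.2]. Finally, set
$$
\theta_j=(m-2j)\frac\pi2,\qquad j=0,1,\dots,m.
$$
The numbers $\theta_1,\dots,\theta_{m-1}$ are the *special phases*.

**Theorem (Harvey–Lawson).**

1. *If $\theta_k<\theta<\theta_{k-1}$ with $1\le k\le m$, then*
$$
\overrightarrow F_\theta=\Lambda_k,\qquad \overrightarrow{\operatorname{Int}}\,F_\theta=\operatorname{Int}\overrightarrow F_\theta=\{\lambda_k>0\}.
$$
2. *If $\theta=\theta_k$ with $1\le k\le m-1$, then*
$$
\overrightarrow F_\theta=\Lambda_k^{\sigma_{m-1}},\qquad \overrightarrow{\operatorname{Int}}\,F_\theta=\operatorname{Int}\overrightarrow F_\theta=\{\mu_k>0\}.
$$

For $g=\det$ this is the main theorem of [HL3] (Theorems 4.1 and 4.1′). For general $g$ it is their Generalized Theorem 4.1, which covers the deformed Hermitian–Yang–Mills equation. Their further assumption that $g$ is a Dirichlet polynomial ensures ellipticity, but is not needed for this statement. The cone $\overrightarrow F_\theta$ supplies the boundary hypothesis in the existence theorem of [HL2] for the Dirichlet problem.

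### Previous work

Caffarelli, Nirenberg and Spruck [CNS] treated the outermost branch of $\operatorname{Im}\det(I+iD^2u)=0$, together with its boundary condition. The theorem for all phases is due to Harvey and Lawson [HL3], and theirs is the only proof I know of. It has three stages.

* They expand $f(tA)$ to two terms as $t\to\infty$ (Lemma 4.2 and Corollary 4.3). To apply the expansion, they perturb $A$ off the set $\{\sigma_{n-1}\sigma_n=0\}$ and count its negative eigenvalues (Lemma 4.4).
* Using three facts about interlacing and the sign of $pp'$, they cut $\Lambda_k^{\sigma_{n-1}}$ and its interior into pieces described by sign conditions (Propositions 4.5a and 4.5b).
* They match the expansion against these descriptions in four separate inclusions. The two inclusions for special phases each split into two further cases.

### What is new

The contribution of this note is the proof in Section 2, which needs none of these stages. It identifies the value of $x$ at which $(A-xI)/y$ leaves $F_\theta$ as the $k$-th root of
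$$
\operatorname{Im}\bigl(e^{-i\alpha}p_A(x+iy)\bigr),\qquad \alpha=\theta-\theta_k,
$$
and lets $y\to0$. One argument gives both inclusions for all phases. Singular matrices and multiple eigenvalues need no separate treatment.

The ingredients are classical. The relation between $\operatorname{tr}\arctan A$ and $\arg\det(I+iA)$ goes back to [HL1]. The real-rootedness of the displayed polynomial goes back to Pólya and de Bruijn [dB]. See [KTV] for its history and for the behaviour of the roots as $y\to\infty$. We reprove it by the monotone-argument method familiar from the Hermite–Biehler theorem. No cited result is used in the proofs.

Section 3 recovers the explicit inequalities of [HL3]. It is not needed for the Theorem.

## 2. Proof of the Theorem

We use one standard fact.

**Continuity of roots.** *If a sequence of monic real-rooted polynomials of degree $d$ converges coefficientwise to $P$, then their ordered roots converge to the ordered roots of $P$.*

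Indeed, the roots are bounded because the coefficients are. Any subsequential limit $r_1\le\dots\le r_d$ of the ordered roots satisfies $P=\prod_j(x-r_j)$, and this determines it uniquely.

**Proof of the Theorem.** Write $\theta=\theta_k+\alpha$ with $0\le\alpha<\pi$. Put $(d,\nu)=(m,\lambda_k)$ if $\alpha>0$, and $(d,\nu)=(m-1,\mu_k)$ if $\alpha=0$. Fix $A$ and let $p=p_A$. For $y>0$, consider the real polynomial
$$
q_y(x)=\operatorname{Im}\bigl(e^{-i\alpha}p(x+iy)\bigr),\qquad x\in\mathbb R.
$$
It has degree $d$: its leading term is $-(\sin\alpha)x^m$ if $\alpha>0$, and $my\,x^{m-1}$ if $\alpha=0$. As $y\to0$, its monic normalization converges coefficientwise:
$$
\frac{q_y}{-\sin\alpha}\to p\quad(\alpha>0),\qquad\quad
\frac{q_y}{my}=\frac{p(x+iy)-p(x-iy)}{2iy\,m}\to\frac{p'}{m}\quad(\alpha=0).\tag{1}
$$

To find the roots of $q_y$, put
$$
\phi_y(x)=f\Bigl(\frac{A-xI}{y}\Bigr)=\sum_{j=1}^m\arctan\frac{\lambda_j-x}{y}.
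$$
The factor $x+iy-\lambda_j$ of $p(x+iy)$ has argument $\frac\pi2+\arctan\frac{\lambda_j-x}{y}$. Hence
$$
q_y(x)=|p(x+iy)|\,\sin\Bigl(\phi_y(x)+\frac{m\pi}2-\alpha\Bigr).\tag{2}
$$
As $x$ runs over $\mathbb R$, the function $\phi_y$ decreases strictly and continuously from $\theta_0$ to $\theta_m$. It therefore takes the intermediate values $\theta_1+\alpha>\dots>\theta_d+\alpha$ at points $x_1(y)<\dots<x_d(y)$. Since $\theta_j+m\pi/2=(m-j)\pi$, these points are roots of $q_y$ by (2). As $\deg q_y=d$, they are all of its roots. So (1) and the continuity of roots give
$$
x_k(y)\to\nu(A)\qquad\text{as }y\to0.\tag{3}
$$

Since $\phi_y$ is strictly decreasing and equals $\theta$ at $x_k(y)$, we have, for $t>0$,
$$
t(A-\varepsilon I)\in F_\theta\iff\varepsilon\le x_k(1/t).\tag{4}
$$
By (3), some $\varepsilon>0$ satisfies (4) for all large $t$ if and only if $\nu(A)>0$. Thus
$$
\overrightarrow{\operatorname{Int}}\,F_\theta=\{\nu>0\}.
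$$

Finally, $\nu$ is continuous, again by the continuity of roots, and $\nu(A+sI)=\nu(A)+s$. Hence the closure of $\{\nu>0\}$ is $\{\nu\ge0\}$, and the interior of $\{\nu\ge0\}$ is $\{\nu>0\}$. ∎

**Remark.** The proof explains the form of the answer. Taking $t=1$ and $\varepsilon=0$ in (4) shows that $F_\theta$ is already a $k$-th branch: it is the set of $A$ for which the $k$-th root of $q_1$ is nonnegative. The special phases are exactly those at which the degree of $q_y$ drops. At those phases the normalized polynomial is a difference quotient, which is why $p'$, and hence $\sigma_{m-1}$, appears.

## 3. The explicit inequalities

Harvey and Lawson also describe the cones at special phases without reference to $\mu_k$. Together with the Theorem, part (a) below gives their Theorem 4.6 and Proposition 7.3. Part (b) is their Proposition 1.1. Like them, we use interlacing for this translation.

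**Proposition.** *Let $1\le k\le m-1$. Fix $A$, and let $\ell$ be the largest index $\le m-1$ with $\sigma_\ell(A)\ne0$.*

*(a) $\mu_k>0$ if and only if $\lambda_{k+1}>0$ and either $\lambda_k\ge0$ or $\sigma_{m-1}\sigma_m<0$.*

*(b) $\mu_k\ge0$ if and only if $\lambda_{k+1}\ge0$ and either $\lambda_k\ge0$ or $\sigma_\ell\,\sigma_m<0$.*

**Proof.** By Rolle's theorem and a count of multiplicities, either $\lambda_k=\mu_k=\lambda_{k+1}$ or $\lambda_k<\mu_k<\lambda_{k+1}$.

If $\lambda_k\ge0$, then $\mu_k\ge0$, with equality exactly when $\lambda_{k+1}=0$. This agrees with (a) and (b).

If $\lambda_k<0$ and $\lambda_{k+1}\le0$, then $\mu_k<0$. Both right-hand conditions fail as well, because $\lambda_{k+1}=0$ forces $\sigma_m=0$.

It remains to treat $\lambda_k<0<\lambda_{k+1}$, where $\sigma_m\ne0$. On $(\lambda_k,\lambda_{k+1})$ the function
$$
h(x)=\frac{p_A'(x)}{p_A(x)}=\sum_j\frac1{x-\lambda_j}
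$$
has negative derivative and vanishes at $\mu_k$. So $\mu_k$ has the sign of $h(0)=-\sigma_{m-1}/\sigma_m$. This proves (a), and it proves (b) when $\sigma_{m-1}\ne0$. If $\sigma_{m-1}=0$, then $\mu_k=0$ and
$$
0>h'(0)=\frac{p_A''(0)}{p_A(0)}=\frac{2\sigma_{m-2}}{\sigma_m}.
$$
Hence $\ell=m-2$, and both sides of (b) hold. ∎

Now take $g=\det$ and $n\ge2$. Let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures, with respect to the inner normal, at a boundary point of a smooth domain in $\mathbb R^n$. The boundary is *strictly $F_\theta$-convex* at that point if
$$
A_t=\operatorname{diag}(\kappa_1,\dots,\kappa_{n-1},t)\in\operatorname{Int}\overrightarrow F_\theta\quad\text{for all large }t.
$$

**Corollary** ([HL3, Theorem 2.1]). *Strict $F_\theta$-convexity is equivalent to the following.*

1. *For $\theta_k<\theta<\theta_{k-1}$ with $1\le k\le n-1$: $\ \kappa_k>0$.*
2. *For $\theta=\theta_k$ with $1\le k\le n-2$: $\ \kappa_{k+1}>0$, and either $\kappa_k\ge0$ or $\sigma_{n-2}(\kappa)\sigma_{n-1}(\kappa)<0$.*
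3. *For $\theta_n<\theta\le\theta_{n-1}$: no condition.*

**Proof.** For large $t$, the ordered eigenvalues of $A_t$ are $\kappa_1,\dots,\kappa_{n-1},t$. Apply the Theorem and part (a) of the Proposition. Only the case $\theta=\theta_k$ with $\lambda_k(A_t)<0<\lambda_{k+1}(A_t)$ needs comment. In that case no $\kappa_j$ vanishes, and
$$
\frac{\sigma_{n-1}(A_t)}{\sigma_n(A_t)}=\frac1t+\sum_j\frac1{\kappa_j}.
$$
This is negative for all large $t$ exactly when $\sum_j1/\kappa_j=\sigma_{n-2}(\kappa)/\sigma_{n-1}(\kappa)$ is negative. For $k=n-1$ that is automatic, since all the $\kappa_j$ are then negative. ∎

## References

[CNS] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian*, Acta Math. **155** (1985), 261–301.

[dB] N. G. de Bruijn, *The roots of trigonometric integrals*, Duke Math. J. **17** (1950), 197–226.

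[HL1] F. R. Harvey and H. B. Lawson, Jr., *Calibrated geometries*, Acta Math. **148** (1982), 47–157.

[HL2] F. R. Harvey and H. B. Lawson, Jr., *Dirichlet duality and the nonlinear Dirichlet problem*, Comm. Pure Appl. Math. **62** (2009), 396–443.

[HL3] F. R. Harvey and H. B. Lawson, Jr., *Pseudoconvexity for the special Lagrangian potential equation*, Calc. Var. Partial Differential Equations **60** (2021); arXiv:2001.09818. Statement numbers refer to the revised arXiv version.

[KTV] O. Katkova, M. Tyaglov and A. Vishnyakova, *Hermite–Poulain theorems for linear finite difference operators*, arXiv:1901.06398.
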